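\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\MTC}{\operatorname{MTC}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lten}{\otimes^{L}}
\newcommand{\Dtop}{D_{\mathrm{top}}}
\newcommand{\Dlin}{D_{\mathrm{lin}}}
\newcommand{\Dbr}{D_{\mathrm{br}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Rational topological complexity of closed manifolds]{The rational topological complexity of simply-connected closed manifolds}
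\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational topological complexity of a closed simply-connected manifold $X$ is the largest $k$ for which the fundamental class of $X \times X$ is represented in the $k$th power of the ideal of the diagonal. In particular it equals the module topological complexity, and it also equals the monoidal topological complexity of the rationalisation. For an arbitrary simply-connected space of finite type, the rational and module invariants differ by at most one.

It follows that on closed simply-connected manifolds the rational topological complexity is additive under products, is monotone under maps of non-zero degree, and has the parity of the dimension. Using the Bianchi-Massey tensor, we show that it equals 5 for every non-formal simply-connected 7-manifold. We also give a counterexample to the conjecture of Doeraene and El Haouari.
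\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the topological complexity of rational homotopy types. The sectional category $\secat(f)$ of a map $f : Y \to X$ is the least $m$ such that $X$ is covered by $m+1$ open sets over which $f$ has homotopy sections. For the inclusion of a point it is the Lusternik--Schnirelmann category $\cat(X)$. For the diagonal $X \to X^r$ it is the topological complexity $\TC_r(X)$ of Farber \cite{farber} and Rudyak \cite{rudyak}. We write $\TC$ for $\TC_2$.

Two theorems make the category of a rationalisation $X_\Q$ computable. Hess \cite{hess} proved that it equals a linear invariant, the module category. F\'elix, Halperin and Lemaire \cite{fhl} proved that under Poincar\'e duality the module category can be read off from the fundamental class.

Fern\'andez Su\'arez, Ghienne, Kahl and Vandembroucq \cite{fgkv} introduced the corresponding linear lower bound $\MTC$ for topological complexity. The second theorem was extended to it by Carrasquel, Kahl and Vandembroucq \cite{ckv}. Whether the first one extends, that is, whether $\TC(X_\Q) = \MTC(X)$, has remained an open problem; see the survey \cite{survey}. Equality was known for special classes, such as formal spaces, spaces with finite-dimensional rational homotopy in odd degrees \cite{jmp}, and certain coformal elliptic spaces \cite{hrv}. We prove it for all closed simply-connected manifolds.

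Throughout, spaces are simply-connected CW complexes of finite rational type, coefficients are rational, and differential graded algebras (DGAs) are graded commutative.

\subsection{The role of the fundamental class}

Let $\Lambda V$ be the minimal model of $X$, let $A := (\Lambda V)^{\otimes r}$, and let $K$ be the kernel of the multiplication $A \to \Lambda V$. Factor the projection $A \to A/K^{m+1}$ as a relative Sullivan algebra $A \to A \otimes \Lambda Z$ followed by a quasi-isomorphism. A \emph{homotopy retraction} of the projection is a DGA map $A \otimes \Lambda Z \to A$ that is the identity on $A$.

Carrasquel \cite{carrasquel}, confirming a conjecture of Jessup, Murillo and Parent \cite{jmp}, proved that $\TC_r(X_\Q)$ is the least $m$ for which a homotopy retraction exists. Asking only for a map of $A$-modules gives $\MTC_r(X)$. Equivalently, $\MTC_r(X)$ is the least $m$ for which the inclusion $K^{m+1} \to A$ is zero in the derived category $\der(A)$.

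We also consider the relative category $\relcat(f) \geq \secat(f)$ of Doeraene and El Haouari \cite{deh}, recalled in \S\ref{subsec:proofs}. For the diagonal $X \to X^2$ it is the monoidal topological complexity of Iwase and Sakai \cite{is}, see \cite{cgv}. They conjectured that this always equals $\TC(X)$.

\begin{thm}
\label{thm:main}
Let $r \geq 2$, and suppose that $H^*(X)$ satisfies Poincar\'e duality in dimension $n > 0$. Then
\[ \TC_r(X_\Q) \; = \; \MTC_r(X) \; = \; \max \big\{ k : H^{rn}(K^k) \to H^{rn}(A) \textup{ is non-zero} \big\} . \]
The relative category of the diagonal $X_\Q \to X_\Q^r$ has the same value.
\end{thm}

Thus $\TC_r(X_\Q)$ is computed by linear algebra in the top degree, and the Iwase--Sakai conjecture holds for rationalisations of closed simply-connected manifolds.

\subsection{A based version of Hess's theorem}

The main step does not use Poincar\'e duality, and applies in the following setting.

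\begin{defn}
A \emph{based extension} is a minimal Sullivan algebra $A = B \otimes \Lambda W$ of finite type with $A^1 = 0$, such that $B$ is a minimal Sullivan subalgebra and the ideal $K$ generated by $W$ is closed under $d$.
\end{defn}

The algebra $(\Lambda V)^{\otimes r}$ is an example. Here $B$ is the first factor, and $W$ is spanned by the differences between generators in the other factors and in the first.

\begin{thm}
\label{thm:based}
Let $A$ be a based extension and $m \geq 1$. If the inclusion $K^{m+1} \to K$ is zero in $\der(A)$, then $A \to A/K^{m+1}$ has a homotopy retraction compatible with the projections to $B = A/K$.
\end{thm}

For $B = \Q$ this is Hess's theorem. In general the hypothesis is stronger than the vanishing of $K^{m+1} \to A$. We prove Theorem \ref{thm:main} by showing that Poincar\'e duality closes this gap. Without duality we lose at most one.

\begin{cor}
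\label{cor:general}
For every $X$ and $r \geq 2$ we have $\MTC_r(X) \leq \TC_r(X_\Q) \leq \MTC_r(X) + 1$.
\end{cor}

We do not decide whether the upper value occurs for spaces without Poincar\'e duality. The gap just mentioned is real for maps other than diagonals. Doeraene and El Haouari \cite{deh2} conjectured that $\secat(f) = \relcat(f)$ whenever $f$ has a homotopy retraction, and this turns out to be false.

\begin{prop}
\label{prop:deh}
There is a map $\iota : S^5 \to \mathbb{C}P^2 \vee (S^5 \times S^2)$ with a homotopy retraction such that $\secat(\iota) \leq 2$ and $\relcat(\iota) \geq 3$. The same holds after rationalisation.
\end{prop}

\subsection{Uniform choices of primitives}

Our method has a parallel in the work of Crowley and Nordstr\"om \cite{cn} on the Bianchi-Massey tensor. They do not choose primitives for individual products. They choose one linear map of primitives on the whole space of relations, and organise the resulting secondary operations on natural spaces of tensors, namely kernels of symmetrisation maps. They then use Poincar\'e duality to concentrate the obstructions in the top degree.

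Our choices of primitives for the relations $K^{m+1}$ are also uniform. The primitives and all their syzygies are indexed by polynomial functors of $W$. For $m = 1$ the first two are $\Sym^2 W$ and the kernel of $\Sym^2 W \otimes W \to \Sym^3 W$, which is the domain of the uniform triple product of \cite[\S 2.3]{cn} when all products vanish.

Naturality is essential here. Hess's argument uses that $d$ raises word length, whereas for $B \neq \Q$ the differential has a part that acts linearly on $W$. That part acts on every natural space of tensors without any correction terms, and so does no harm. The induction in \S\ref{subsec:retract} is modelled on Hess's proof, as presented in \cite[\S 29]{fht}.

\subsection{Applications}

\begin{cor}
\label{cor:apps}
Let $X$ and $Y$ be closed simply-connected manifolds, and $r \geq 2$.
\begin{enumerate}
\item $\TC_r\big((X \times Y)_\Q\big) = \TC_r(X_\Q) + \TC_r(Y_\Q)$.
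\item If there is a map $X \to Y$ of non-zero degree, then $\TC_r(X_\Q) \geq \TC_r(Y_\Q)$.
\item $\TC(X_\Q) \equiv \dim X \pmod 2$.
\end{enumerate}
\end{cor}

The analogue of (1) for the module invariant is due to Carrasquel, Parent and Vandembroucq \cite{cpv}.

In the lowest dimensions where non-formal manifolds exist, the Bianchi-Massey tensor lets us evaluate the formula of Theorem \ref{thm:main}. The next result includes manifolds all of whose Massey products are trivial, such as those of \cite[\S 5.2]{cn}.

\begin{thm}
\label{thm:bm}
Let $q \geq 2$ be even, and let $X$ be a closed $(q{-}1)$-connected $(4q{-}1)$-manifold that is not formal. Then $\TC(X_\Q) = 5$.
\end{thm}

\section{Models for the quotient by a power of $K$}
\label{sec:models}

Fix a based extension $A = B \otimes \Lambda W$. In this section we construct first a module resolution and then a Sullivan model of $A/K^{m+1}$, keeping track of the powers of $K$ that appear in the differential.

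\subsection{Conventions on modules}
\label{subsec:conv}

Modules are differential graded, and $\lten$ is the derived tensor product over $A$. We write $L^\vee$ for the graded dual of $L$ over $\Q$, and $[\,\cdot\,,\cdot\,]$ for the graded commutator. We use the following standard facts; see \cite[\S 6]{fht} for semifree modules.

A chain map from a semifree module to an acyclic module is null-homotopic. Because $A^0 = \Q$ and $A^1 = 0$, a module with cohomology in degrees $> c$ has a semifree resolution generated in degrees $> c$. A module with cohomology in degrees $\leq c$ is quasi-isomorphic to one that vanishes above degree $c$. Hence
\begin{equation}
\label{eq:vanish}
\Hom_{\der(A)}(L, L') = 0 \quad \text{if } H^{\leq c}(L) = 0 \text{ and } H^{>c}(L') = 0 .
\end{equation}

\subsection{Some multilinear algebra}
\label{subsec:multi}

By a polynomial functor we mean one of the form $U \mapsto \bigoplus_n F(n) \otimes_{S_n} U^{\otimes n}$, where $F(n)$ is a rational representation of the symmetric group $S_n$. These form a semisimple category. They can be evaluated on modules over any DGA, using the Koszul sign rule. Natural transformations then become chain maps, and exact complexes of functors become contractible complexes.

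Let $m \geq 0$, and take the minimal free resolution of $\Sym/\Sym^{>m}$ over $\Sym$ in this category. Its generators $G_i$ in homological degree $i \geq 1$ are the homology of the Koszul complex $(\Sym/\Sym^{>m}) \otimes \Lambda^\bullet$. The untruncated Koszul complex is exact in positive polynomial degree, so $G_i$ is a subfunctor of $\Sym^m \otimes \Lambda^i$. It therefore has polynomial degree $m+i$, and the differential satisfies
\[ \partial G_1 = \Sym^{m+1}, \qquad \partial G_{i+1} \subseteq \Sym^1 \otimes\, G_i . \]
We place $G_i$ in cohomological degree $-i$ and put $G := \bigoplus_i G_i$. The kernel of the resolution is the exact complex
\[ I^0 := \Sym^{>m} \; \oplus \; \Sym \otimes\, G . \]

Give $\Sym^a$ \emph{weight} $a$, and give $\Sym^a \otimes\, G$ weight $a + m$. Then $\partial$ raises weight by exactly one. For each $p \geq m$, choose a subfunctor $C_p$ complementary to $\ker \partial$ in the weight $p$ part of $I^0$. Then
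\begin{equation}
\label{eq:trunc}
T^0_p \; := \; C_p \; \oplus \; (\text{the part of } I^0 \text{ of weight} > p)
\end{equation}
is an exact complex of $\Sym$-submodules, and $T^0_m = I^0$.

\subsection{A linear resolution}
\label{subsec:linear}

Write $d = d_0 + d_1 + \cdots$, where the derivation $d_t$ raises the word length in $W$ by $t$. For $t \geq 1$, $d_t$ vanishes on $B$. The pair $(B \otimes W, d_0)$ is a $B$-module whose symmetric algebra is $(A, d_0)$.

Evaluate the resolution of \S\ref{subsec:multi} on this $B$-module, and from now on write $G$ for $G(W)$. We obtain a module
\[ N := A \; \oplus \; A \otimes G \]
over $(A,d_0)$, with differential $D_0 := d_0 + \partial$. By minimality, $d_0 G \subseteq B^{\geq 2} \otimes G$.

Let $I_N := K^{m+1} \oplus A \otimes G$, and for $p \geq m$ let
\[ F^p I_N := K^{\max(p,\, m+1)} \; \oplus \; K^{p-m} \otimes G \]
be its part of weight $\geq p$. The functors \eqref{eq:trunc} give $D_0$-acyclic $A$-submodules $T_p$ with
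\[ F^{p+1} I_N \; \subseteq \; T_p \; \subseteq \; F^p I_N . \]
Here $T_p$ is preserved by $d_0$ because $C_p$ was chosen naturally.

We also grade $N$ by word length, giving $G_i$ word length $m+i$. Since $W$ lies in degrees $\geq 2$, only finitely many word lengths occur in each cohomological degree.

\begin{lem}
\label{lem:linear}
There is a differential $D$ making $N$ a semifree $(A,d)$-module, with $A$ as a submodule, such that each $T_p$ is an acyclic submodule. In particular the projection $N \to A/K^{m+1}$ with kernel $I_N$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We construct $D = D_0 + D_1 + \cdots$. For $t \geq 1$, the operator $D_t$ is to raise word length by $t$, obey the Leibniz rule with respect to $d_t$, and satisfy
\[ D_t(1) = 0, \qquad D_t(G) \subseteq F^{m+1} I_N . \]
Any such operator maps $F^p I_N$ into $F^{p+1} I_N$.

Suppose that $D_1, \ldots, D_{t-1}$ have been found, with $\sum_{a+b = s} D_a D_b = 0$ for all $s < t$. Let $\bar D_t$ be the operator that obeys the Leibniz rule with respect to $d_t$ and kills $1$ and $G$. Put
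\[ \mathcal{E} := [D_0, \bar D_t] + \sum_{0 < a < t} D_a D_{t-a} . \]
Because $d^2 = 0$, the operator $\mathcal{E}$ is $A$-linear and vanishes on $A$. It is the component of lowest word length in the square of $D_0 + \cdots + D_{t-1} + \bar D_t$. An operator commutes with its square, so $[D_0, \mathcal{E}] = 0$.

Now $\bar D_t$ kills $G$ and $d_0 G \subseteq B \otimes G$, while $\partial G \subseteq F^{m+1} I_N$. It follows that
\[ \mathcal{E}(G) \subseteq F^{m+2} I_N \subseteq T_{m+1} . \]
The module $N/A$ is semifree over $(A,d_0)$, as one sees by ordering the generators by degree, and $T_{m+1}$ is $D_0$-acyclic. Hence $\mathcal{E} = [D_0, g]$ for an $A$-linear map $g : N/A \to T_{m+1}$. Passing to a homogeneous component, we may assume that $g$ raises word length by $t$. Then $D_t := \bar D_t - g$ continues the induction.

The sum $D$ is finite in each degree and has square zero. We have $DG \subseteq A \oplus A^{\geq 2} \otimes G$, so $N$ is semifree. For $t \geq 1$ we have $D_t T_p \subseteq F^{p+1} I_N \subseteq T_p$, so $T_p$ is a submodule. Filtering it by word length shows that it is acyclic. Finally $I_N = T_m$.
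\end{proof}

Let $P := N/A$. Since $I_N$ is acyclic, the component $\epsilon : P \to K^{m+1}$ of $D$ makes $P$ a semifree resolution of $K^{m+1}[1]$. The next consequence compares ordinary and derived powers of $K$, as is also done in \cite{carrasquel}.

\begin{cor}
\label{cor:factor}
For every $m \geq 0$, the inclusion $K^{m+2} \to K^{m+1}$ factors in $\der(A)$ through the multiplication $K \lten K^{m+1} \to K^{m+1}$.
\end{cor}

\begin{proof}
The module $F^{m+1} I_N = K^{m+1} \oplus K \otimes_A P$ is the cone of that multiplication map. The inclusion of $K^{m+2}$ in it factors through the acyclic module $T_{m+1}$.
\end{proof}

\subsection{A Sullivan model}
\label{subsec:sullivan}

Now let $m \geq 1$. We extend $N$ to a Sullivan model of $A/K^{m+1}$ whose generators are dual to a free Lie algebra. The pattern is the one familiar from Golod's theorem \cite{golod} on powers of the maximal ideal.

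Let $\mathcal{Z}_\ell$ be the polynomial functor given by the dual of $\mathrm{Lie}(\ell)$, twisted by the sign representation and placed in degree $1 - \ell$. Thus $\mathcal{Z}_1$ is the identity functor. The algebra $\calc := \Sym\big(\bigoplus_\ell \mathcal{Z}_\ell\big)$ has a differential $\Dbr$ dual to the Lie bracket, which raises the number of factors by one. Write $\calc_\ell$ for the part of polynomial degree $\ell$.

For $\ell \geq 2$ the complex $\calc_\ell$ is exact. This is the Koszul property of the commutative and Lie operads \cite[\S\S 13.1--13.2]{lv}, or equivalently the vanishing of the higher homology of free Lie algebras. So $\calc_\ell$ has a natural contraction $h$ that lowers the number of factors by one.

Evaluating $\calc$ on the $A$-module $P$ gives an algebra
\[ R := A \otimes \Lambda Z, \qquad Z := \bigoplus_{\ell \geq 1} Z_\ell, \qquad Z_\ell := \mathcal{Z}_\ell(G) . \]
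It has a differential $\Dtop := \Dlin + \Dbr$, where $\Dlin$ is induced by the differential of $P$. We call the polynomial degree in $G$ the \emph{length}. Write $R_\ell$ for the part of length $\ell$, and $R_{\leq \ell}$ for the part of length at most $\ell$. For $\ell \geq 2$, naturality makes $h$ an $A$-linear contraction of $(R_\ell, \Dtop)$.

Define two ideals of $R$ by
\[ I := K^{m+1} + (Z), \qquad \fa := K + (Z) . \]
Extend weights multiplicatively by giving $Z_\ell$ weight $\ell(m{-}1) + 1$. A monomial with $i$ factors from $W$ and $j$ factors from $Z$, of total length $\ell$, then has weight
\begin{equation}
\label{eq:weight}
i + j + \ell(m-1) .
\end{equation}
Let $F^p$ denote the part of weight $\geq p$. On $R_{\leq 1} = N$ this agrees with the earlier definition. The operator $\Dlin$ does not lower weight, $\Dbr$ raises it by one, and $h$ lowers it by one.

\begin{prop}
\label{prop:model}
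There is an $A$-linear derivation $\lambda$ of $R$ that strictly lowers length and satisfies
\[ \lambda(Z) \subseteq I \cap \fa^{m+1}, \]
such that $D := \Dtop + \lambda$ makes $R$ a relative Sullivan algebra over $A$ in which $I$ is an acyclic differential ideal. Thus $R$ is a Sullivan model of $A \to R/I = A/K^{m+1}$.
\end{prop}

\begin{proof}
We define $\lambda$ on $Z_\ell$ by induction on $\ell$, requiring that it takes values in $I$, lowers length, and raises weight by at least one. On $Z_1 = G$ put $\lambda := \epsilon$, so that $R_{\leq 1}$ is the module $N$ of Lemma \ref{lem:linear}.

Suppose that $D$ is defined, with $D^2 = 0$, on the subalgebra generated by $Z_{<\ell}$. We first prove the following claim for $1 \leq s < \ell$ and $p \geq m$.

\smallskip
\emph{Every $A$-linear chain map $f$ from a semifree module to $F^{p+1} \cap I \cap R_{\leq s}$ is null-homotopic as a map to $F^p \cap I \cap R_{\leq s}$.}
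\smallskip

For $s = 1$ this holds because $f$ takes values in the acyclic module $T_p$. For $s \geq 2$, the component $f_s$ of $f$ in $R_s$ is a chain map for $\Dtop$, and $hf_s$ takes values in $F^p \cap I$. Moreover
\[ f - [D, hf_s] = (f - f_s) - \lambda h f_s \]
takes values in $F^{p+1} \cap I \cap R_{\leq s-1}$. The claim follows by induction on $s$.

Now $(A \otimes Z_\ell, \Dlin)$ is a semifree module, and $\Dbr$ maps it into the subalgebra generated by $Z_{<\ell}$. Since $\Dtop^2 = 0$, on this module we have
\[ f := \lambda \Dbr = D \Dbr + \Dbr \Dlin . \]
The right-hand side shows that $f$ is a chain map. If $w \geq m$ is the weight of $Z_\ell$, the left-hand side shows that $f$ takes values in $F^{w+2} \cap I \cap R_{\leq \ell-1}$. By the claim there is an $A$-linear map
\[ \lambda : A \otimes Z_\ell \to F^{w+1} \cap I \cap R_{\leq \ell-1} \qquad \text{with} \qquad D\lambda + \lambda \Dlin = -f . \]
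This equation says exactly that $D^2 = 0$ on $Z_\ell$, so the induction is complete.

Ordering the generators first by length and then by degree shows that $R$ is a relative Sullivan algebra. We have $DZ \subseteq I$. The length filtration of $I$ has quotients $I_N$ and $(R_\ell, \Dtop)$ for $\ell \geq 2$. These are acyclic, so $I$ is too.

Finally, a monomial occurring in $\lambda(Z_\ell)$ has length at most $\ell - 1$ and weight at least $\ell(m{-}1) + 2$. By \eqref{eq:weight} it has $i + j \geq m+1$, so it lies in $\fa^{m+1}$.
\end{proof}

\section{Homotopy retractions}

We now prove Theorem \ref{thm:based}, and then use Poincar\'e duality to verify its hypothesis.

\subsection{From module maps to algebra maps}
\label{subsec:retract}

\begin{proof}[Proof of Theorem \ref{thm:based}]
Let $R$ be the model from Proposition \ref{prop:model}. The exact sequence
\[ 0 \to K \to \fa \to R/A \to 0 \]
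is the pushout of $0 \to K^{m+1} \to I \to R/A \to 0$ along $K^{m+1} \to K$. That map is zero in $\der(A)$ and $R/A$ is semifree, so the sequence splits. Extending a splitting by the identity of $A$ gives an $A$-linear chain map
\[ \rho : R \to A \qquad \text{with} \qquad \rho|_A = \mathrm{Id}, \quad \rho(\fa) \subseteq K . \]

We construct two maps simultaneously, one generator at a time. The first is a DGA map $\phi : R \to A$ that is the identity on $A$. The second is an $A$-linear chain map $\theta : R \to R$ of degree zero that is a derivation along $\phi$, meaning that
\[ \theta(xy) = \theta(x)\phi(y) + \phi(x)\theta(y) . \]
We require that for $z \in Z_\ell$
\begin{equation}
\label{eq:ind}
\phi(z) \in K, \qquad \rho\theta(z) = 0, \qquad \theta(z) - \ell\phi(z) \in I .
\end{equation}

Let $z \in Z_\ell$, and suppose that $\phi$ and $\theta$ are defined on the subalgebra generated by the earlier generators. That subalgebra contains $Dz$. Let $E$ be the derivation that multiplies each monomial by its length. On the subalgebra, \eqref{eq:ind} implies that $\rho\theta = 0$, because $\rho$ is $A$-linear. It also implies that $\theta \equiv \phi E$ modulo $I$, because both sides are derivations along $\phi$.

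Since $\Dtop z$ has length $\ell$, Proposition \ref{prop:model} gives
\[ (E - \ell) Dz = (E - \ell)\lambda z \; \in \; \fa^{m+1} . \]
The first condition in \eqref{eq:ind} means that $\phi$ maps this element into $K^{m+1} \subseteq I$. Therefore $\theta(Dz) - \ell\phi(Dz)$ is a cocycle in the acyclic ideal $I$, say
\[ \theta(Dz) - \ell\phi(Dz) = Dy, \qquad y \in I . \]
Applying $\rho$ gives $-\ell\phi(Dz) = d\rho(y)$. We may thus define
\[ \phi(z) := -\tfrac{1}{\ell}\rho(y), \qquad \theta(z) := y - \rho(y) . \]
Then $d\phi(z) = \phi(Dz)$ and $D\theta(z) = \theta(Dz)$, and \eqref{eq:ind} holds for $z$.

The resulting $\phi$ is a homotopy retraction. It is compatible with the projections to $B$ because $\phi(Z) \subseteq K$.
\end{proof}

\subsection{Poincar\'e duality}

The following argument shows that the obstruction to choosing the primitives inside $K$ vanishes for degree reasons.

\begin{prop}
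\label{prop:pd}
Let $A = B \otimes \Lambda W$ be a based extension. Suppose that $H^*(A)$ satisfies Poincar\'e duality in dimension $e$, and that $H^{>n}(B) = 0$ for some $n$ with $2n \leq e$. For $m \geq 1$ the following are equivalent:
\begin{enumerate}
\item $H^e(K^{m+1}) \to H^e(A)$ is zero;
\item $K^{m+1} \to A$ is zero in $\der(A)$;
\item $K^{m+1} \to K$ is zero in $\der(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Integration gives a quasi-isomorphism of modules $A[e] \to A^\vee$. Hence
\[ \Hom_{\der(A)}(L, A) \cong H^e(L)^\vee \]
for every module $L$. This proves that (1) and (2) are equivalent, as in \cite{fhl, ckv}. Clearly (3) implies (2).

Consider the evaluation map
\[ \mathrm{ev} : K^\vee \lten K \to A^\vee \simeq A[e] . \]
We claim that it lifts to $K[e]$, or equivalently that its composite $o$ with $A[e] \to B[e]$ is zero. There is an exact triangle
\[ B^\vee \to A^\vee \to K^\vee \to B^\vee[1] . \]
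On $A^\vee \lten K \simeq K[e]$ the evaluation map is the inclusion $K[e] \to A[e]$, so $o$ vanishes there. Hence $o$ factors through a map
\[ B^\vee[1] \lten K \to B[e] . \]
The cohomology of $K$ lies in degrees $\geq 2$, and that of $B^\vee$ in degrees $\geq -n$. So the source has cohomology in degrees $\geq 1-n$. The target has cohomology in degrees $\leq n - e \leq -n$. The claim now follows from \eqref{eq:vanish}.

Assume (2). By Corollary \ref{cor:factor}, to prove (3) it suffices to show that the multiplication $K \lten K^m \to K$ is zero. Since $K$ has finite type, $K \simeq \mathrm{RHom}_A(K^\vee, A^\vee)$. The multiplication is therefore adjoint to
\[ K^\vee \lten K \lten K^m \xrightarrow{\;\mathrm{ev} \otimes 1\;} A[e] \lten K^m \to A[e] . \]
By the claim this factors through the multiplication $K[e] \lten K^m \to A[e]$. That in turn factors through $K^{m+1}[e] \to A[e]$, which is zero.
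\end{proof}

\subsection{Proofs of the main results}
\label{subsec:proofs}

For a map $f : Y \to X$, let $T^m \to X^{m+1}$ be the relative fat wedge. When $f$ is a cofibration, this is the space of tuples with at least one coordinate in $Y$. Its homotopy pullback along the diagonal is the Ganea map $G_m(f) \to X$, and the diagonal of $Y$ induces a map $\alpha_m : Y \to G_m(f)$. The relative category is the least $m$ for which the Ganea map has a homotopy section $\sigma$ with $\sigma f \simeq \alpha_m$ \cite{deh}.

\begin{lem}
\label{lem:relcat}
Suppose that $f$ is modelled by the projection $A \to B$ of a based extension. If $m \geq 1$ and $K^{m+1} \to K$ is zero in $\der(A)$, then $\relcat(f_\Q) \leq m$.
\end{lem}

\begin{proof}
The map $T^m \to X^{m+1}$ is modelled by the first map in the top row of the diagram below, see \cite{fgkv}. The vertical maps are multiplications, and the diagram commutes strictly.
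\[ \xymatrix{
A^{\otimes (m+1)} \ar[r] \ar[d] & A^{\otimes (m+1)}/K^{\otimes (m+1)} \ar[r] \ar[d] & B^{\otimes (m+1)} \ar[d] \\
A \ar[r] & A/K^{m+1} \ar[r] & B } \]
Let $X_{[m]}$ be the spatial realisation of $A/K^{m+1}$. The diagram gives a map $X_{[m]} \to G_m(f_\Q)$ over $X_\Q$ and under $Y_\Q$. Theorem \ref{thm:based} gives a homotopy section $X_\Q \to X_{[m]}$ under $Y_\Q$. Their composite is the required $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be the maximum in the statement. It is finite because $K^k$ lies in degrees $\geq 2k$, and it is positive because $H^{rn}(X) = 0$. Proposition \ref{prop:pd} applies with $e = rn$. It shows that $\MTC_r(X) = m$, and that $K^{m+1} \to K$ is zero in $\der(A)$.

By Theorem \ref{thm:based} and Carrasquel's characterisation, $\TC_r(X_\Q) \leq m$. By Lemma \ref{lem:relcat}, the relative category of the diagonal is also at most $m$. Both are at least $\MTC_r(X)$.
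\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Let $m = \MTC_r(X)$. Tensoring the zero map $K^{m+1} \to A$ with $K$ shows that $K \lten K^{m+1} \to K$ is zero. By Corollary \ref{cor:factor}, so is $K^{m+2} \to K$. Theorem \ref{thm:based} now gives $\TC_r(X_\Q) \leq m+1$.
\end{proof}

\section{Applications}

\subsection{Products, degrees and parity}

\begin{proof}[Proof of Corollary \ref{cor:apps}]
We use subscripts to distinguish the algebras and ideals associated with $X$ and $Y$.

(1) Let $a = \TC_r(X_\Q)$ and $b = \TC_r(Y_\Q)$. We have
\[ K_{X \times Y}^k = \sum_{i+j = k} K_X^i \otimes K_Y^j , \]
so by Theorem \ref{thm:main} the top class is represented in $K_{X \times Y}^{a+b}$.

The top class of $A_X$ survives in $A_X/K_X^{a+1}$. Hence it is detected by a linear functional that vanishes on coboundaries and on $K_X^{a+1}$, and likewise for $Y$. The tensor product of the two functionals detects the top class of the product and vanishes on $K_{X \times Y}^{a+b+1}$.

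(2) A model of the map induces $A_Y \to A_X$. This takes $K_Y^k$ into $K_X^k$, and takes the top class to a non-zero multiple of the top class.

(3) Let $n = \dim X$, and let $\tau$ swap the two factors of $A = \Lambda V \otimes \Lambda V$. It acts trivially on $A/K$ and by $-1$ on $W$, hence by $(-1)^k$ on $K^k/K^{k+1}$. It acts on the top class by $(-1)^n$. Suppose that $c \in K^k$ represents the top class and that $k \not\equiv n \pmod 2$. Then $\frac{1}{2}(c + (-1)^n \tau c)$ represents it too, and lies in $K^{k+1}$. So the maximal $k$ has the parity of $n$.
\end{proof}

\subsection{The Bianchi-Massey tensor}

Let $X$ be a closed $(q{-}1)$-connected $(4q{-}1)$-manifold with $q$ even. Identify $H^q(X)$ with the degree $q$ part of its minimal model $\Lambda V$. Let $E \subseteq \Sym^2 H^q(X)$ be the kernel of the cup product, and choose a linear map $\gamma : E \to (\Lambda V)^{2q-1}$ with $d\gamma(e) = e$.

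The Bianchi-Massey tensor is defined on symmetric tensors $\sum_\alpha e_\alpha \otimes e'_\alpha \in E \otimes E$ with $\sum_\alpha e_\alpha e'_\alpha = 0$ in $\Sym^4 H^q(X)$. Its value on such a tensor is
\begin{equation}
\label{eq:bm}
\Big[\sum\nolimits_\alpha \gamma(e_\alpha) e'_\alpha \Big] \; \in \; H^{4q-1}(X) .
\end{equation}
By \cite[Theorem 1.3]{cn}, $X$ is formal if and only if all these classes vanish.

\begin{proof}[Proof of Theorem \ref{thm:bm}]
A monomial of word length $\geq 7$ in $\Lambda V \otimes \Lambda V$ has degree $\geq 4q$ in one of the two factors. So no element of $K^7$ represents the top class. By Theorem \ref{thm:main} and Corollary \ref{cor:apps}(3), $\TC(X_\Q) \leq 5$. It remains to represent the top class in $K^5$.

Choose a tensor as above whose class \eqref{eq:bm}, which we call $\omega$, is non-zero. We suppress the index $\alpha$. Let $x_1, \ldots, x_b$ be a basis of $H^q(X)$, and let $x_i^* \in H^{3q-1}(X)$ satisfy $x_i x_j^* = \delta_{ij}\omega$.

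Regard each $e \in E$ as a quadratic polynomial $e(u)$ in $b$ variables, with polarisation $e(u,v)$. Differentiating the identity $\sum e(u)e'(u) = 0$ and using the symmetry of the tensor gives
\begin{equation}
\label{eq:bianchi}
\sum e(v,u)\,e'(u) \; = \; 0 \; = \; \sum e(u)\,e'(u,v) .
\end{equation}
Now take $u_i := x_i \otimes 1$ and $v_i := 1 \otimes x_i$, and define
\[ c := \sum \big(\gamma(e) \otimes 1 - 1 \otimes \gamma(e)\big)\, e'(u-v) \; \in \; K^3 . \]
This is closed, because $dc = \sum e(u+v, u-v)\,e'(u-v)$ vanishes by \eqref{eq:bianchi}.

Write $e'(u,v) = \sum_i e'_i(u) v_i$ with $e'_i$ linear, and put $t_i := \sum \gamma(e) e'_i(x)$. These elements are closed by \eqref{eq:bianchi}, and $\sum_i [t_i] x_i = \omega$.

Expand $e'(u-v)$ in the definition of $c$. By the symmetry of the tensor, the terms of bidegree $(2q{-}1, 2q)$ and $(2q, 2q{-}1)$ add up to $-d \sum \gamma(e) \otimes \gamma(e')$. Therefore
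\[ [c] = \omega \otimes 1 - 1 \otimes \omega - 2 \sum_i \big([t_i] \otimes x_i - x_i \otimes [t_i]\big) . \]
On the other hand, the class
\begin{align*}
\xi &:= \sum_i (x_i \otimes 1 - 1 \otimes x_i)(x_i^* \otimes 1 - 1 \otimes x_i^*) \\
&\phantom{:}= b\,(\omega \otimes 1 + 1 \otimes \omega) - \sum_i (x_i \otimes x_i^* + x_i^* \otimes x_i)
\end{align*}
is represented in $K^2$. Since $\omega$, $t_i$ and $x_i^*$ have odd degree,
\[ [c]\,\xi = (2b + 4)\, \omega \otimes \omega \neq 0 . \qedhere \]
\end{proof}

\begin{ex}
The connected sum of two copies of $S^2 \times S^5$ has category 2. Its rational topological complexity is thus between 2 and 4, and equals 3 by Corollary \ref{cor:apps}(3). By \cite[Theorem 1.5]{cn} there is a closed simply-connected 7-manifold with the same rational cohomology algebra and non-zero Bianchi-Massey tensor. Its rational topological complexity is 5.
\end{ex}

\subsection{Maps with a homotopy retraction}

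We use two general inequalities for a map $f : Y \to X$ with cofibre $C_f$. The first is $\secat(f) \leq \cat(X)$, which is immediate from the definitions. The second is $\cat(C_f) \leq \relcat(f)$, see \cite{deh}.

Let $\eta : S^5 \to \mathbb{C}P^2$ be the Hopf map, and write $j_k$ for the inclusion of a sphere $S^k$. Lemaire and Sigrist \cite{ls} showed that
\[ L := (\mathbb{C}P^2 \vee S^2) \cup_{[\eta,\, j_2]} e^7 \]
has rational category 3.

\begin{proof}[Proof of Proposition \ref{prop:deh}]
Let
\[ X := \mathbb{C}P^2 \vee (S^5 \times S^2) = (\mathbb{C}P^2 \vee S^5 \vee S^2) \cup_{[j_5,\, j_2]} e^7 , \]
and let $\iota := j_5 - \eta \in \pi_5(X)$. Collapsing $\mathbb{C}P^2$ and projecting to $S^5$ gives a homotopy retraction of $\iota$. Both wedge summands of $X$ have category 2, so $\secat(\iota) \leq 2$.

Consider the self-equivalence of $\mathbb{C}P^2 \vee S^5 \vee S^2$ that sends $j_5$ to $j_5 + \eta$ and fixes the other two summands. It takes $\iota$ to $j_5$, and it takes the attaching map of the 7-cell to $[j_5 + \eta, j_2]$. Collapsing $S^5$ shows that the cofibre of $\iota$ is homotopy equivalent to $L$. Hence $\relcat(\iota) \geq \cat(L) \geq 3$. The same argument applies to the rationalisations.
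\end{proof}

\begin{rmk}
For a based extension modelling $\iota$, the map $K^3 \to A$ is zero in $\der(A)$, because $\secat(\iota_\Q) \leq 2$. By Lemma \ref{lem:relcat}, the map $K^3 \to K$ is not. So the equivalence of (2) and (3) in Proposition \ref{prop:pd} fails for general based extensions. The map $\iota$ is not a diagonal, and the Iwase--Sakai conjecture for arbitrary spaces is not affected.
\end{rmk}

\end{document}
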